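\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Anomalous Tunneling of Spin Waves in a Spin-1 Bose Gas beyond Mean-Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that perfect tunneling of the transverse spin wave at low momentum is an exact property of the many-body Schr\"odinger equation. The system is the ferromagnetic spin-1 Bose gas on a lattice, in any dimension and at any repulsion, with a nonmagnetic barrier of arbitrary finite height and width. Condensation is not assumed. We require only that the bulk is not at phase coexistence, which holds for almost every density interaction. At a junction of two different gases, the exact impedance is fixed by the magnetization and the spin stiffness. In contrast to the mean-field prediction, the spin wave is refracted.
\end{abstract}

\maketitle

{\it Introduction.---}
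A slow particle is normally reflected by a barrier. The Bogoliubov mode of a Bose--Einstein condensate (BEC) instead passes through it with unit probability in the low-momentum limit~\cite{Kagan}. This anomalous tunneling was traced to the agreement of the zero-energy wave function (WF) of the excitation with the condensate WF~\cite{Kato2008}. Indirect experimental evidence has been reported~\cite{Exp}.

Watabe and Kato~\cite{WK} found the same effect for the transverse spin wave (magnon) of a ferromagnetic spin-1 BEC. Within mean-field theory, they showed that this mode is not refracted and that
\begin{equation}
\lim_{k\to0}T=\frac{4M_{\rm L}M_{\rm R}}{(M_{\rm L}+M_{\rm R})^2},
\label{MF}
\end{equation}
where $M_{\rm L,R}$ are the magnetizations on the two sides. Later studies treated supercurrents and the polar phase~\cite{WKO}, the Heisenberg ferromagnet~\cite{Heis}, and general zero modes of the Bogoliubov equation~\cite{TN}. Recently, Fujii, Kagamihara, and Hongo~\cite{FKH} obtained anomalous tunneling for general Nambu--Goldstone (NG) modes by scaling. They start from a quadratic effective action in which the barrier is assumed to enter through position-dependent coefficients.

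For a Bose gas, all these theories rest on a linear wave equation for the excitation. An actual magnon is dressed by density fluctuations, and it can emit phonons at the barrier. In one dimension there is no condensate, the magnon has no quasiparticle pole~\cite{1D}, and quantum fluctuations can make a barrier impenetrable to the particle current~\cite{KF}. Does anomalous tunneling survive in the full many-body problem? If so, what replaces (\ref{MF})?

We answer both questions for the lattice gas. We show that the exact time evolution of a long-wavelength magnon converges in norm to a one-body evolution in which the barrier does not appear. The proof has no small parameter other than the momentum.

{\it Formulation.---}
We consider spin-1 bosons on $\Lambda=\{-L,\dots,L\}^d$, $d\ge1$, with open boundaries:
\begin{equation}
H=-\sum_{x\sim y}\sum_{j=0,\pm1}a^\dag_{xj}a_{yj}
+\sum_x\Big[V_x\hat n_x+\frac{c_{0x}}2\hat n_x(\hat n_x-1)+\frac{c_{1x}}2({\bf S}_x^2-2\hat n_x)\Big]+W .
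\end{equation}
The first sum is over ordered pairs of neighbors, $V_x$ includes the chemical potential, and $U_x\equiv c_{0x}+c_{1x}>0$. The pair $(V_x,U_x)$ equals $(V_{\rm L},U_{\rm L})$ for $x_1<-l_0$ and $(V_{\rm R},U_{\rm R})$ for $x_1>l_0$. We call these regions the bulks $\nu={\rm L,R}$. In the barrier $|x_1|\le l_0$ the pair is arbitrary, with fixed bounds on $|V_x|$, $U_x$, and $1/U_x$. It may also vary along the wall.

The term $W=\sum_{X\subset\Lambda}W_X$ is an optional translation-invariant density interaction. Here $X$ runs over cubes, and $W_X$ is a real function of the occupations in $X$ that vanishes when $X$ is empty. We assume $\|W\|\equiv\sum_{X\ni0}e^{|X|}\sup|W_X|<\infty$.

For $c_{1x}<0$ the ground state is fully polarized~\cite{KT}. Let $\Psi$ be a normalized state of lowest energy $E_0$ among those with all atoms in $j=1$, chosen with a definite atom number $N$. By the Perron--Frobenius theorem, $\Psi(\eta)>0$ for every configuration $\eta=(\eta_x)$ of $N$ atoms. We put $\psi_x\equiv a_{x1}\Psi$.

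For a cube $B$ in the bulk $\nu$, let $H_B$ be the polarized Hamiltonian restricted to $B$, and let $E_B$ be its lowest energy over all atom numbers. The limit $e_\nu=\lim E_B/|B|$ exists by subadditivity. We impose two conditions on each bulk.

(A) It is not the vacuum: $e_\nu<0$. For $W=0$ this means $V_\nu<2d$.

(B) It is not at phase coexistence. Precisely, let $\Phi$ be any {\it pattern}, i.e., the indicator that the occupations in a cube take given values, not all zero. Then the energy density $e_\nu(s)$ obtained by adding $s\sum_x\Phi_x$ is differentiable at $s=0$. The subscript denotes translation.

Condition (B) is generic, by the usual convexity argument~\cite{Israel}. Enumerate the patterns and add $\sum_ks_k\sum_x\Phi^{(k)}_x$ to any $W$. Take the $s_k$ independent and uniform in intervals so short that the addition has arbitrarily small norm. Since $e_\nu$ is concave in each $s_k$, it is differentiable in $s_k$ except at countably many values. By Fubini's theorem, (B) holds with probability one.

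We show below that each bulk has a density $n_\nu>0$, which is proportional to $M_\nu$, and a positive definite spin stiffness
\begin{equation}
\rho_{ij}=\kappa_i\delta_{ij}-\int_0^\infty\frac{d\sigma_{ij}(s)}{s}.
\label{rho}
\end{equation}
Here $\kappa_i$ is the bulk average of the inner product $(\psi_x,\psi_{x+e_i})$. The matrix $\sigma_{ij}$ is the spectral measure of $H-E_0$, per site, in the spin-current states $\sum_xa^\dag_{x0}J_{i,x}$, where $J_{i,x}\equiv\psi_{x-e_i}-\psi_{x+e_i}$. Both $n_\nu$ and $\rho_\nu$ are independent of the barrier.

{\it Transmission coefficient.---}
A magnon with envelope $f\in L^2(\mathbb R^d)$ and wavelength of order $1/\epsilon$ is the state
\begin{equation}
I_\epsilon f\equiv\epsilon^{d/2}\sum_xf_\epsilon(x)\,a^\dag_{x0}a_{x1}\Psi ,
\end{equation}
where $f_\epsilon(x)$ is the mean of $f$ over $\epsilon x+[0,\epsilon)^d$. Let $n({\bf r})$ and $\rho({\bf r})$ take their left values for $r_1<0$ and their right values for $r_1>0$. Let
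\begin{equation}
{\cal H}=-n^{-1}\nabla\cdot\rho\nabla
\end{equation}
be the self-adjoint operator on $L^2(n\,d{\bf r})$ with form domain $H^1(\mathbb R^d)$.

Our main result is the following. {\it Assume (A) and (B), and let $\epsilon\to0$ with $\epsilon L\to\infty$. Then, for every $f$ and every real $t$, we have $\|I_\epsilon f\|^2\to\int n|f|^2$ and}
\begin{equation}
\big\|e^{-i(H-E_0)t/\epsilon^2}I_\epsilon f-I_\epsilon e^{-i{\cal H}t}f\big\|\to0 .
\label{main}
\end{equation}
Since $L$ may grow arbitrarily fast, the thermodynamic limit may be taken first. The norm is that of the many-body Hilbert space, so inelastic processes have vanishing total probability.

By (\ref{main}), the probability of finding the $j=0$ atom on the right tends to $\int_{r_1>0}n|e^{-i{\cal H}t}f|^2$ for normalized $f$. The low-momentum transmission coefficient is therefore that of ${\cal H}$. For plane waves, $n_\nu E={\bf k}_\nu\cdot\rho_\nu{\bf k}_\nu$, and the momentum along the wall is conserved. The WF $f$ and the flux $(\rho\nabla f)_1$ are continuous at $r_1=0$. With $Z_\nu\equiv(\rho_\nu{\bf k}_\nu)_1>0$, the amplitudes obey $1+{\sf r}={\sf t}$ and $Z_{\rm L}(1-{\sf r})=Z_{\rm R}{\sf t}$. Hence
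\begin{equation}
\lim_{k\to0}T=\frac{Z_{\rm R}}{Z_{\rm L}}|{\sf t}|^2=\frac{4Z_{\rm L}Z_{\rm R}}{(Z_{\rm L}+Z_{\rm R})^2}.
\label{T}
\end{equation}
Reflection is total if no real ${\bf k}_{\rm R}$ exists. {\it For identical bulks, $T\to1$ for every barrier, coupling, and dimension.}

If $W$ has cubic symmetry, $\rho_\nu$ is a scalar, and
\begin{equation}
Z_\nu\propto\sqrt{n_\nu\rho_\nu}\cos\theta_\nu,\qquad
\sqrt{m^*_{\rm L}}\sin\theta_{\rm L}=\sqrt{m^*_{\rm R}}\sin\theta_{\rm R},\qquad m_\nu^*\equiv\frac{n_\nu}{2\rho_\nu}.
\label{Snell}
\end{equation}
In mean-field theory $\psi_x$ is constant in each bulk. Then $J=0$ and $\rho=n$, and (\ref{T}) reduces to (\ref{MF}).

The proof of (\ref{main}) rests on three facts. (i) The spin-rotated ground state is a positive zero mode. (ii) Atoms can exchange places at a finite cost everywhere, including across the barrier. (iii) Local quantities have definite averages in each bulk. The first two are many-body counterparts of the zero mode and the finite healing length used in Ref.~\cite{WK}.

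We write $\langle\cdot\rangle$ and $\|\cdot\|_p$ for the mean and the $L^p$ norm with weight $\Psi(\eta)^2$. The letter $\xi$ denotes a configuration of $N-1$ atoms, $\delta_x$ is one atom at $x$, and $\nabla_i$ acting on a lattice function is the forward difference. Positive constants $C,c$ are independent of $L$ and $\epsilon$. They may depend on the bounds on the barrier and on fixed test functions.

{\it Zero mode.---}
Let $K=H-E_0\ge0$ on the polarized states of all atom numbers. A state of $N$ atoms with $S^z=N-1$ has the form $\sum_xa^\dag_{x0}\varphi_x$, with $\varphi_x$ polarized. Every site then has maximal spin, so $H-E_0$ acts as
\begin{equation}
(K_1\varphi)_x=(K+Y_x)\varphi_x-\sum_{y\sim x}\varphi_y,\qquad
Y_x(\xi)=V_x+U_x\xi_x+W(\xi+\delta_x)-W(\xi).
\label{K1}
\end{equation}
Spin rotation symmetry gives $K_1\psi=0$, which is (i).

For a real function $u(\eta,x)$ of a configuration and one of its occupied sites, put $(u\psi)_x(\xi)=u(\xi+\delta_x,x)\psi_x(\xi)$. Then $\|u\psi\|^2=\sum_x\langle\eta_xu(\eta,x)^2\rangle$. Eliminating the diagonal of $K_1$ with $K_1\psi=0$, we obtain
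\begin{equation}
{\cal E}(u)\equiv(u\psi,K_1u\psi)=\sum_{\xi,x,i}\psi_x(\xi)\psi_{x+e_i}(\xi)\sum_{a=1}^N(du_a)^2\equiv\|du\|^2 .
\label{form}
\end{equation}
Here $(\xi,x,i)$ is the hop from $\eta=\xi+\delta_x$ to $\eta'=\xi+\delta_{x+e_i}$. Atom $a$ is at $z_a$ before the hop and at $z_a'$ after it, and $du_a=u(\eta',z_a')-u(\eta,z_a)$. We call any function of the hop and of $a$ a {\it flow}, and give flows the inner product defined by (\ref{form}). In the same way, for a function $F(\eta)$,
\begin{equation}
(F\Psi,KF\Psi)=\sum_{\xi,x,i}\psi_x(\xi)\psi_{x+e_i}(\xi)[F(\eta')-F(\eta)]^2 .
\label{form0}
\end{equation}

{\it Exchange across the barrier.---}
For every $z\in\Lambda$, let $\hat u_z(\eta)$ be the value of $u(\eta,\cdot)$ at the occupied site nearest to $z$ in lattice distance, with a fixed rule for ties. The precise form of (ii) is
\begin{equation}
\sum_{z,i}\|\nabla_i\hat u_z\|_{3/2}^2\le C{\cal E}(u).
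\label{exch}
\end{equation}
It needs (A) but not (B). We prove it by comparing the probability of an empty region with the cost of crossing it.

We first bound the occupations. At a site where $\langle\eta_x\rangle$ takes its maximum $m$, Eq.~(\ref{K1}) gives $0\le(\psi_x,K\psi_x)\le Cm-U_x(m^2-m)$. Thus $m\le C$. Let $N_X$ be the atom number in a set $X$. The same bound applies to the ground state of $H-\lambda N_X$. The energy of that state is therefore at least $E_0-C_\lambda|X|$, and
\begin{equation}
\lambda N_X\le K+C_\lambda|X|\qquad(\lambda>0).
\label{NX}
\end{equation}

Now cut out a bulk cube $B$. The hopping across its boundary is at least $-2dN_X$, where $X$ is the set of endpoints of the cut bonds. The cut terms of $W$ are $O(|\partial B|)$. A product trial state gives $E_0\le E_B+E_{\Lambda\setminus B}+C|\partial B|$. With (\ref{NX}), we find
\begin{equation}
2K\ge H_B-E_B-C|\partial B| .
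\label{loc}
\end{equation}
Since $H_B\ge-CN_B$, condition (A) implies, for large $B$,
\begin{equation}
K\ge c|B|-CN_B .
\label{low}
\end{equation}

We next use exponential weights, as in Agmon's method~\cite{Agmon}. Take $F=\exp\sum_x\lambda_x\eta_x$, where $\lambda_x$ changes by at most $\alpha\le1$ across a bond. Let $X$ contain the endpoints of all bonds on which it changes. Denote by $\langle\cdot\rangle_F$ the expectation in the normalized state $F\Psi$. Equation~(\ref{form0}) gives $\langle K\rangle_F\le C\alpha^2\langle N_X\rangle_F$. For small $\alpha$, Eq.~(\ref{NX}) then yields
\begin{equation}
\langle N_X\rangle_F\le C|X|,\qquad\langle K\rangle_F\le C\alpha^2|X| .
\label{tilt}
\end{equation}
For $F=e^{\alpha\eta_x}$, the first inequality bounds $\partial_\alpha\ln\langle F^2\rangle$. Hence
\begin{equation}
\langle e^{c\eta_x}\rangle\le C,\qquad\|\eta_x\|_p\le Cp .
\label{mom}
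\end{equation}
For a large bulk cube $Q$ of side $l$, take instead $\lambda_x=-\alpha\,{\rm dist}(x,\mathbb Z^d\setminus Q)$. Let $B$ be the concentric cube of half the side. Equations (\ref{low}) and (\ref{tilt}) give $\langle N_B\rangle_F\ge cl^d$ for all $\alpha$ below a fixed small value. Therefore $\partial_\alpha\ln\langle F^2\rangle\le-cl^{d+1}$, and
\begin{equation}
{\rm Prob}(Q\mbox{ is empty})\le\langle F^2\rangle\le e^{-cl^{d+1}} .
\label{hole}
\end{equation}

To estimate the cost of a hop, define $m_p=\max\{1,\max_{x\sim y}\sum_\xi\psi_y^{p+2}\psi_x^{-p}\}$. Fix neighbors $x,y$ and set $q(\xi)=\psi_y/\psi_x$. For any nondecreasing function $\phi$,
\begin{equation}
\sum_\xi\phi(q)(\psi_xK\psi_y-\psi_yK\psi_x)
=\frac12\sum_{\xi\ne\xi'}|K_{\xi\xi'}|\psi_x\psi_x'(q-q')[\phi(q)-\phi(q')]\ge0,
\end{equation}
where primes mean evaluation at $\xi'$. On the other hand, $K_1\psi=0$ gives, wherever $q\ge1$,
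\begin{equation}
\frac{\psi_xK\psi_y-\psi_yK\psi_x}{\psi_x\psi_y}\le-q+\sum_{w\sim y,\,w\ne x}\frac{\psi_w}{\psi_y}+C(1+\xi_x).
\end{equation}
Choose $\phi(q)=q^p{\bf 1}_{q\ge1}$ and apply H\"older's inequality with weight $\psi_y^2$. Since $\sum_\xi\psi_y^2(\psi_w/\psi_y)^p\le m_{p-2}$, we get
\[
m_p^{1/p}\le(2d-1)m_{p-2}^{1/p}+Cp\qquad(p\ge2).
\]
With $m_0\le C$, this gives $m_p^{1/p}\le Cp^2(2d-1)^{p/2}$ for even $p\ge2$. Along a path $w_0,\dots,w_k$, H\"older's inequality with $p_j=16k-2-2j$ yields
\begin{equation}
\sum_\xi\psi_{w_0}^{16}\psi_{w_k}^{-14}
=\sum_\xi\prod_{j=0}^{k-1}\big(\psi_{w_j}^{p_j+2}\psi_{w_{j+1}}^{-p_j}\big)^{1/k}
\le\big[Ck^2(2d-1)^{8k}\big]^{16k}\equiv\Gamma_k .
\label{path}
\end{equation}
Note that $\ln\Gamma_k=o(k^{d+1})$ in every dimension, including $d=1$.

Suppose now that $x\ne y$ are both occupied in $\eta=\xi+\delta_x$ and are a distance $k$ apart. Move the marked atom from $x$ to $y$ along a shortest path. Then move an unmarked atom from $y$ back to $x$. This changes $u(\eta,x)$ into $u(\eta,y)$, and every hop has the same $\xi$. Let ${\cal E}_b(\xi)$ be the contribution of $\xi$ and the bond $b$ to (\ref{form}), and let ${\cal E}_b=\sum_\xi{\cal E}_b(\xi)$. Summing over the bonds $b=(w,w')$ of the path, we have
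\[
|u(\eta,x)-u(\eta,y)|\le\sum_b\big[2{\cal E}_b(\xi)/\psi_w\psi_{w'}\big]^{1/2}.
\]
We use $\Psi(\eta)\le\psi_x(\xi)$ and H\"older's inequality with exponents $8/7$ and $8$. Since $\sum_\xi\psi_x^{16}(\psi_w\psi_{w'})^{-7}\le\Gamma_k$ by (\ref{path}),
\begin{equation}
\big\|{\bf 1}_{\eta_x\eta_y\ge1}[u(\eta,x)-u(\eta,y)]\big\|_{7/4}\le\sqrt2\,\Gamma_k^{1/14}\sum_b{\cal E}_b^{1/2}.
\label{pair}
\end{equation}

Let $l$ be the distance from $z$ to the nearest atom. For large $l$, the empty ball around $z$ contains a bulk cube of side $cl$, even if $z$ lies in the barrier. By (\ref{hole}), the value $l$ has probability at most $Ce^{-cl^{d+1}}$. The two sites entering $\nabla_i\hat u_z$ lie within $l+2$ of $z$. We sum (\ref{pair}) over $l$ and over these sites, and use H\"older's inequality with $2/3=4/7+2/21$:
\begin{equation}
\|\nabla_i\hat u_z\|_{3/2}\le C\sum_{l\ge0}(l+1)^{2d}e^{-cl^{d+1}}\Gamma_{2l+2}^{1/14}\sum_{{\rm dist}(b,z)\le3l+2}{\cal E}_b^{1/2}.
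\end{equation}
The right side is a convolution of ${\cal E}_b^{1/2}$ with a summable kernel. Young's inequality gives (\ref{exch}).

{\it Bulk averages.---}
We turn to (iii). Limits of large bulk cubes $B$ are understood to be uniform in the position of $B$, in $L$, and in the barrier.

Let $\Phi_B$ be the average of a pattern over $B$. Equation~(\ref{loc}) implies
\[
2K\ge|B|\,[e_\nu(s)-e_\nu(0)-s\Phi_B-o(1)].
\]
Take $F=[\pm(\Phi_B-e_\nu'(0))-\delta]_+$ with $\delta>0$, and a small $s$ of sign $\mp$. Condition (B) gives $(F\Psi,KF\Psi)\ge c_\delta|B|\langle F^2\rangle$, whereas (\ref{form0}) bounds the same quantity by $C/|B|$. Hence $\Phi_B\to e_\nu'(0)$ in $L^2$. By (\ref{mom}), the average of any bounded function of finitely many occupations likewise tends to a constant.

We call a field $X_z(\eta)$ {\it $L^p$-local} if, for every $\delta>0$, there is a fixed function $F$ of this kind such that $|B|^{-1}\sum_{z\in B}\|X_z-F_z\|_p^p\le\delta$ for all large $B$. A product of two $L^2$-local fields is $L^1$-local. The cube averages of an $L^1$-local field converge in $L^1$ to a constant $\overline X$. In particular $n_\nu=\overline\eta$ exists, and it is positive by (\ref{low}).

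Let $X$ be $L^1$-local. Let $G_z(\eta)$ be uniformly bounded and vanish unless $\epsilon z$ lies in a fixed compact subset of one open half-space. Then, for every $\delta>0$,
\begin{equation}
\limsup_{\epsilon\to0}\Big|\epsilon^d\sum_z\langle(X_z-\overline X)G_z\rangle\Big|
\le\delta\sup|G|+C_\delta\limsup_{\epsilon\to0}\epsilon^d\sum_z\langle|\nabla G_z|\rangle .
\label{block}
\end{equation}
This is a one-block estimate~\cite{GPV}. To obtain it, replace $X$ by a bounded $F$, divide the lattice into cubes of a large fixed size, and replace $G$ by its mean in each cube. The choice $X_z=\eta_z$ proves $\|I_\epsilon f\|^2\to\int n|f|^2$ for smooth $f$ of compact support away from the wall. The general case follows by density, since $I_\epsilon$ is uniformly bounded.

We also need averages of off-diagonal operators. We claim that the translates of
\begin{equation}
\phi(\eta)\Psi(\eta+\zeta)/\Psi(\eta)
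\label{ratio}
\end{equation}
form an $L^2$-local field. Here $\zeta$ is a finitely supported integer vector with zero sum. The function $\phi$ depends on finitely many occupations, is polynomially bounded, and vanishes unless $\eta+\zeta\ge0$.

Consider first one directed bond $b=(x,y)$. Put $\eta^b=\eta-\delta_x+\delta_y$ and $(\tau_b\Psi)(\eta)=\Psi(\eta^b)$, with value zero if $\eta_x=0$. Equation~(\ref{mom}) and the bound on $m_4$ give $\|\tau_b\Psi/\Psi\|_4\le C$.

Fix a cube $Q$ and consider all its translates in $B$. For a configuration $\beta$ on $Q$, let $\Psi_\beta$ be the vector of those values of $\Psi$ for which a translate carries $\beta$. Its components are indexed by the translate and by the occupations outside it, and we normalize by $\sum_\beta\|\Psi_\beta\|^2=1$. Use $\beta\mapsto\|\Psi_\beta\|$ as a trial state for $H_Q$. Its energy is lower than the mean energy of the translates in $\Psi$ by at least $\sum_{b\subset Q}\Delta_b$, where
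\begin{equation}
\Delta_b=\sum_\beta\big[\|\Psi_\beta\|\|\Psi_{\beta^b}\|-(\Psi_\beta,\Psi_{\beta^b})\big]\ge0 .
\end{equation}
By (\ref{loc}), that mean energy is at most $E_Q+C|\partial Q|$. Thus $\sum_b\Delta_b\le C|\partial Q|$. Put $q_b(\beta)=\|\Psi_{\beta^b}\|/\|\Psi_\beta\|$. Expanding the square where $q_b\le M$, and using the $L^4$ bound elsewhere, we find
\begin{equation}
\sum_\beta\|\Psi_{\beta^b}-\min(q_b,M)\Psi_\beta\|^2\le2M\Delta_b+C/M^2 .
\end{equation}

As $B$ grows, the probabilities $\|\Psi_\beta\|^2$ converge to a fixed distribution. We may therefore replace $\min(q_b,M)$ by a fixed function, with vanishing error. Translate these functions so that $b$ starts at the origin, and average over all $b\subset Q$ of a given direction. The mean square error is then at most $CM|\partial Q|/|Q|+C/M^2$, which can be made arbitrarily small. This proves the claim for one hop.

A general $\zeta$ is a product of hops. Each $\tau_b$ is a contraction and satisfies $\tau_b(F\Psi)(\eta)=F(\eta^b)\tau_b\Psi(\eta)$. The claim follows by induction, after truncating $\phi$ with (\ref{mom}).

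{\it Spin stiffness.---}
We now construct the dressing cloud of the magnon from polynomials in $K_1$. Each $(K_1^kJ_i)_z$ is a series of terms $\phi(\xi)\Psi(\xi+\zeta)$. In each term, $\phi$ and $\zeta$ involve only a connected set $S\ni z$, and
\[
\sum_x|\zeta_x|\le2k+1,\qquad|\phi|\le\gamma\,(2k+2+\max_S\xi)^{k+1}
\]
with some weight $\gamma$.

This follows by induction from (\ref{K1}) and $KO\Psi=[H,O]\Psi$. The hopping produces at most $C|S|$ terms, each adding at most one site to $S$ and one to the degree. The on-site energy adds one to the degree, with a factor at most $C(k+1)$. Each $W_X$ meeting $S$ adds $X$ to $S$, with a factor at most $C\sup|W_X|$. The descendants of one term thus obey $\sum\gamma'e^{|S'|-|S|}\le C(|S|+k)\gamma$.

Iterating, and using $(|S|+k)^k\le2^kk!\,e^{(|S|+k)/2}$, we obtain $\sum\gamma e^{|S|/2}\le C^{k+1}k!$. By (\ref{mom}), one term has norm at most $\gamma|S|^{1/2}[C(k+1)]^{k+1}$. Therefore
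\begin{equation}
\|(K_1^kJ_i)_z\|\le C^{k+1}(2k)! .
\label{growth}
\end{equation}

Terms with large $S$ have uniformly small total norm, and the others are translation covariant in the interior of a bulk. Let $\varphi$ be $\psi$ or a finite combination of the $K_1^kJ_i$. By the claim for (\ref{ratio}), the fields $\varphi_y(\eta-\delta_z)/\Psi(\eta)$, with $y=z$ or a neighbor of $z$, are $L^2$-local. We set them to zero when $\eta_z=0$. Hence $\kappa_i$ and the inner product $\lim|B|^{-1}\sum_{z\in B}(\varphi_z,\varphi'_z)$ exist.

The operator $K_1$ is symmetric and nonnegative for this inner product, because restricting $z$ to $B$ in (\ref{K1}) makes errors of order $|\partial B|$. Its Friedrichs extension defines the spectral measures $\sigma_{ij}$ of the $J_i$ on $[0,\infty)$.

By (\ref{growth}), $\int e^{c\sqrt s}d\sigma_{ii}<\infty$; the $J_i$ are Stieltjes vectors~\cite{St}. Recall that a measure on $\mathbb R$ with an exponential moment is determined by its moments, and that polynomials are dense in its $L^2$ space. We apply this in the variable $\pm\sqrt s$. It shows that $\sigma$ is fixed by the bulk, and that polynomials in $s$ are dense in $L^2\big((1+s)^2\sum_{\nu,i}d\sigma^\nu_{ii}\big)$.

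For a real polynomial $P$, define $\chi_i$ by $\chi_i\psi=\varphi_i\equiv-P(K_1)J_i$. Let ${\bf g}$ be a smooth vector field of compact support away from $r_1=0$. Let ${\bf g}\cdot dz$ be the flow that, in the hop $(\xi,x,i)$, equals $g_i(\epsilon x)$ for the moving atom and zero for the others. Define
\begin{equation}
\alpha_P={\bf g}\cdot dz+d[{\bf g}(\epsilon z)\cdot\chi] .
\end{equation}
Summation by parts gives $(\alpha_P,du)=(D_P,u\psi)$, where
\[
(D_P)_z={\bf g}(\epsilon z)\cdot[(1-K_1P(K_1))J]_z+O(\epsilon).
\]
The same computation and (\ref{block}) give
\begin{equation}
\epsilon^d\|\alpha_P\|^2\to\int d{\bf r}\sum_{ij}g_ig_j\Big[\kappa_i\delta_{ij}-\int(2P-sP^2)d\sigma_{ij}\Big].
\label{alpha}
\end{equation}

The limit is nonnegative. Letting $P$ approximate $1/(s+\lambda)$ and then taking $\lambda\downarrow0$, we find $\sigma_{ii}(\{0\})=0$ and $\int d\sigma_{ii}/s\le\kappa_i$. Thus (\ref{rho}) is well defined. The same approximation makes
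\begin{equation}
\delta_P^2\equiv\sum_{\nu,i}\int(1+s^{-1})(1-sP)^2d\sigma^\nu_{ii}
\end{equation}
arbitrarily small. The bracket in (\ref{alpha}) equals $\rho_{ij}+\int s^{-1}(1-sP)^2d\sigma_{ij}$, so $\rho\ge0$. For $\alpha_P-\alpha_{P'}$ and $D_P$, the bracket is replaced by $\int s(P-P')^2d\sigma_{ij}$ and $\int(1-sP)^2d\sigma_{ij}$, respectively. In the limit $\epsilon\to0$ we therefore have
\begin{equation}
\epsilon^d\|\alpha_P\|^2\le\int{\bf g}\cdot\rho{\bf g}+C\delta_P^2,\qquad
\epsilon^{d/2}\|\alpha_P-\alpha_{P'}\|\le C(\delta_P+\delta_{P'}),\qquad
\epsilon^{d/2}\|D_P\|\le C\delta_P .
\label{three}
\end{equation}

{\it Long-wavelength limit.---}
We derive matching upper and lower bounds on $\epsilon^{d-2}{\cal E}$. The upper bound follows from a trial state. For real $f\in C_c^\infty(\mathbb R^d)$, take $v=f(\epsilon z)+\epsilon\,{\bf g}(\epsilon z)\cdot\chi$. Then $dv/\epsilon=\alpha_P+(\nabla f-{\bf g})\cdot dz+O(\epsilon)$. Given $\delta>0$, choose ${\bf g}$ close to $\nabla f$ in $L^2$, and then choose $\delta_P$ small. We obtain
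\begin{equation}
\|\epsilon^{d/2}v\psi-I_\epsilon f\|\to0,\qquad
\limsup\epsilon^{d-2}{\cal E}(v)\le\int\nabla f\cdot\rho\nabla f+\delta .
\label{upper}
\end{equation}

For the lower bound, let $u=u_\epsilon$ be real and uniformly bounded, with $\epsilon^{d-2}{\cal E}(u)\to{\cal E}_*<\infty$. Along a subsequence, $\langle\hat u_z\rangle$, regarded as a function of $\epsilon z$, has a weak-$*$ limit $\bar u$. Put $h=u/\epsilon$. Equation~(\ref{exch}) gives
\begin{equation}
\epsilon^d\sum_z\|\nabla\hat h_z\|_{3/2}^2\le C,\qquad\int_{\mathbb R^d}|\nabla\bar u|^2\le C{\cal E}_* .
\label{H1}
\end{equation}
The gradient is taken on all of $\mathbb R^d$, so $\bar u$ has no jump at the wall. By (\ref{block}), $\langle\eta_z\hat u_z\rangle$ converges weakly to $n\bar u$. We claim that
\begin{equation}
\int\nabla\bar u\cdot\rho\nabla\bar u\le{\cal E}_* .
\label{lower}
\end{equation}

The flow $\alpha_P$ is only approximately free of sources, whereas $h$ is of order $1/\epsilon$. We therefore test it on a bounded function that compares $h$ on nearby atoms. Fix large numbers $\ell$ and $A$. Let $\vartheta_c(z)=\vartheta(z-c)\ge0$ be a smooth bump of range $\ell$ and unit sum, with $|\nabla^k\vartheta|\le C\ell^{-d-k}$ for $k\le2$. The centers $c$ run over the sites for which $\epsilon c$ lies in a fixed compact neighborhood of the support of ${\bf g}$, away from the wall. Let $\Theta(s)$ be $s$ truncated to $[-A\ell,A\ell]$, and put $n_*=\min_\nu n_\nu/2$. Define
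\begin{equation}
N_c=\sum_y\vartheta_c(y)\eta_y,\quad S_c=\max(N_c,n_*),\quad
F(\eta,z)=\sum_{c,y}\vartheta_c(z)\frac{\vartheta_c(y)\eta_y}{S_c}\Theta(\hat h_z-\hat h_y).
\end{equation}

In terms of atoms, $F_a=\sum_b\omega_{ab}\Theta(h_a-h_b)$ with $\omega_{ab}=\sum_c\vartheta_c(z_a)\vartheta_c(z_b)/S_c$. The change of $F$ in a hop has three parts:
\begin{equation}
dF={\cal L}\,dh+G+G' .
\label{dF}
\end{equation}

The first part comes from the change of $\Theta$. It is $({\cal L}v)_a=\sum_b\omega'_{ab}s_{ab}(v_a-v_b)$, where $\omega'$ is evaluated after the hop and $s_{ab}=s_{ba}\in[0,1]$ is a difference quotient of $\Theta$. Since $N_c\le S_c$ and $\sum_c\vartheta_c\le1$,
\[
0\le\sum_av_a({\cal L}v)_a\le\frac12\sum_{ab}\omega'_{ab}(v_a-v_b)^2\le\sum_av_a^2 .
\]
Hence $\|{\cal L}\,dh\|\le\|dh\|$.

The second part comes from the change of the factor $\vartheta_c(z_a)$. It is nonzero only for the moving atom. For a hop from $z$ to $z+e_i$ it equals
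\begin{equation}
G_{i,z}=\sum_{c,y}\nabla_i\vartheta_c(z)\frac{\vartheta_c(y)\eta_y}{S_c}\Theta(\hat h_z-\hat h_y).
\label{G}
\end{equation}
This formula also defines $G_{i,z}$ at empty sites. It gives $|G_{i,z}|\le CA$ and $|\nabla G_{i,z}|\le C(A+|\nabla\hat h_z|)/\ell$.

The third part comes from the changes of $\vartheta_c(z_b)/S_c$, whose absolute values sum over $b$ to at most $C\ell^{-d-1}$. Thus $|G'_a|\le CA\ell^{-d}$, and $G'_a$ vanishes unless atom $a$ is within $C\ell$ of the hop. By (\ref{mom}), $\epsilon^d\|G'\|^2\le CA^2\ell^{-d}$.

Pairing (\ref{dF}) with $\alpha_{P'}$, we have
\[
(\alpha_P,G)=(\alpha_P-\alpha_{P'},G)+(D_{P'},F\psi)-(\alpha_{P'},{\cal L}\,dh+G').
\]
Here $\epsilon^{d/2}\|G\|\le CA$ and $\epsilon^{d/2}\|F\psi\|\le CA\ell$. We use (\ref{three}), taking $\epsilon\to0$ and then $\delta_{P'}\to0$:
\begin{equation}
\limsup\epsilon^d|(\alpha_P,G)|\le\Big(\int{\bf g}\cdot\rho{\bf g}\Big)^{1/2}\big({\cal E}_*^{1/2}+CA\ell^{-d/2}\big)+CA\delta_P .
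\label{CS}
\end{equation}

It remains to evaluate the left side for $\delta_P\le1$. By definition,
\[
\epsilon^d(\alpha_P,G)=\epsilon^d\sum_{z,i,j}g_j(\epsilon z)\langle X^{ij}_zG_{i,z}\rangle+O(\epsilon),
\]
where, with $y=z+e_i$,
\[
X^{ij}_z=\frac{(\delta_{ij}\psi_z\psi_y+\psi_z\varphi_{j,y}-\psi_y\varphi_{j,z})(\eta-\delta_z)}{\Psi(\eta)^2}.
\]
This field is $L^1$-local, and its mean is $\kappa_i\delta_{ij}-\int P\,d\sigma_{ij}=\rho_{ij}+O(\delta_P)$. We make three replacements.

First, we replace $X^{ij}$ by its mean. By (\ref{block}), (\ref{H1}), and the bound on $\nabla G$, the error vanishes when $\epsilon\to0$ and then $\ell\to\infty$.

Second, we remove the truncation in (\ref{G}), using $|\Theta(s)-s|\le|s|^{4/3}(A\ell)^{-1/3}$. For $|y|\le C\ell$, Eqs.~(\ref{mom}) and (\ref{H1}) bound $\epsilon^d\sum_z\langle\eta_{z+y}|\hat h_z-\hat h_{z+y}|^{4/3}\rangle$ by $C\ell^{4/3}$, where $\epsilon z$ runs over the support of ${\bf g}$. The error is thus $O(A^{-1/3})$, uniformly in $\ell$ and $P$.

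Third, we replace ${\bf g}(\epsilon z)$ by ${\bf g}(\epsilon c)$, with error $O(\epsilon\ell)$. Since $\sum_z\nabla_i\vartheta_c(z)=0$, the sum over $z$ and $y$ becomes $-(N_c/S_c)\sum_z\vartheta_c(z+e_i)\nabla_i\hat h_z$. The factor $N_c/S_c\in[0,1]$ tends to one in probability as $\ell\to\infty$, by (iii). H\"older's inequality and (\ref{H1}) allow us to drop it.

The remaining expression tends to $-\int{\bf g}\cdot\rho\nabla\bar u+O(\delta_P)$. In (\ref{CS}) we now take $\ell\to\infty$, $\delta_P\to0$, and $A\to\infty$, in this order. The result is
\[
\Big|\int{\bf g}\cdot\rho\nabla\bar u\Big|^2\le{\cal E}_*\int{\bf g}\cdot\rho{\bf g}.
\]
Letting ${\bf g}\to\nabla\bar u$ in $L^2$ proves (\ref{lower}).

We can also verify that $\rho$ is positive definite. Truncate the trial function in (\ref{upper}) at $\pm\sup|f|$. This does not increase ${\cal E}$, and the limit is $\bar u=f$. Then (\ref{H1}) gives $\int|\nabla f|^2\le C\int\nabla f\cdot\rho\nabla f$. Rapidly oscillating $f$ in either bulk show that $\rho_\nu\ge1/C$.

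Finally, we pass from energies to dynamics, following Mosco~\cite{Mosco}. Put ${\cal R}_\epsilon=(1+K_1/\epsilon^2)^{-1}$ and ${\cal R}=(1+{\cal H})^{-1}$. For real $f\in C_c^\infty$, we have ${\cal R}_\epsilon I_\epsilon f=\epsilon^{d/2}u\psi$, where $u$ minimizes
\[
{\cal Q}_\epsilon(u)=\epsilon^{d-2}{\cal E}(u)+\epsilon^d\|(u-f_\epsilon)\psi\|^2 .
\]
Truncation shows that $|u|\le\sup|f|$. Likewise, ${\cal R}f$ minimizes ${\cal Q}(w)=\int[\nabla w\cdot\rho\nabla w+n(w-f)^2]$ on $H^1(\mathbb R^d)$.

The weak convergence of $\langle\eta_z\hat u_z\rangle$, together with $s^2\ge2gs-g^2$ for test functions $g$, bounds the lower limit of the second term of ${\cal Q}_\epsilon$ from below by $\int n(\bar u-f)^2$. With (\ref{lower}), we get $\liminf{\cal Q}_\epsilon(u)\ge{\cal Q}({\cal R}f)$. Now apply (\ref{upper}) to smooth approximations of ${\cal R}f$ in $H^1$. The inequality ${\cal Q}_\epsilon(v)-{\cal Q}_\epsilon(u)\ge\epsilon^d\|(v-u)\psi\|^2$ gives
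\begin{equation}
\|{\cal R}_\epsilon I_\epsilon f-I_\epsilon{\cal R}f\|\to0 .
\end{equation}
By linearity and boundedness, this extends to all $f\in L^2$ and to polynomials in the resolvents. By the Weierstrass theorem it extends to continuous functions on $[0,1]$. The function $s\,e^{-it(1/s-1)}$ yields (\ref{main}) on the range of ${\cal R}$, which is dense. This completes the proof.

{\it Discussion.---}
Table~\ref{tab} compares the exact result with mean-field theory. Perfect transmission between identical bulks needs only a finite exchange cost, and fluctuations leave it intact. The absence of refraction and the impedance $M$ depend on $\rho=n$, and they are not exact.

\begin{table}[htbp]
\caption{\label{tab}Low-momentum scattering of the transverse spin wave (cubic symmetry).}
\begin{tabular}{lccc}
\hline\hline
theory & identical bulks & refraction & impedance\\
\hline
mean field~\cite{WK} & $T\to1$ & none & $M$\\
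many body & $T\to1$ & Snell's law with $\sqrt{m^*}$ & $\sqrt{M\rho}\cos\theta$\\
\hline\hline
\end{tabular}
\end{table}

The difference can be large. Take $V_{\rm R}=-U_{\rm R}/2$ and let $U_{\rm R}\to\infty$ along a sequence, with the left bulk and a generic $W$ fixed. Comparison with one atom per site in (\ref{loc}) gives $\overline{(\eta-1)^2}=O(1/U_{\rm R})$ on the right. Splitting $(\psi_x,\psi_{x+e_i})$ according to $\xi_x=0$ or $\xi_x\ge1$, we find $\rho_{ii}\le\kappa_i=O(U_{\rm R}^{-1/2})$. Thus $n_{\rm R}\to1$ and the mass ratio diverges. The exact coefficient (\ref{T}) tends to zero, whereas (\ref{MF}) stays positive.

The bound $\rho_{ii}\le\kappa_i\le n$ is the lattice form of the mass bound of Kunimi and Saito~\cite{KS}. In a dilute gas, Beliaev theory predicts a density-dependent magnon mass~\cite{Phuc}, so a potential step alone should refract weakly. That mass can be measured by magnon interferometry~\cite{Marti}. Refraction of classical spin waves is well known~\cite{Snell}; what is new here is the derivation of the wave equation and its interface conditions from the interacting gas.

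The relation between an effective mass and diffusion in imaginary time is familiar from the polaron~\cite{Spohn}. Equation~(\ref{rho}) and the cloud $\chi$ correspond to the diffusion constant and the corrector of Kipnis and Varadhan~\cite{KV}. Their tagged-particle theorem uses a translation-invariant stationary measure. Here the barrier breaks that invariance and $\Psi$ is not known explicitly; Eqs.~(\ref{exch}) and (\ref{dF}) overcome these two difficulties.

Our result concerns one magnon on a lattice at zero temperature. We have proved (B) for almost every $W$, but not for each prescribed one, such as $W=0$; there it remains the assumption of a single bulk phase. The proof gives no rate of convergence. It therefore leaves open whether the $k^2$ law for reflection~\cite{FKH} and the $k^4$ law for the cross section~\cite{WK} are exact.

{\it Conclusion.---}
We derived anomalous tunneling of the transverse spin wave from the many-body dynamics of the ferromagnetic spin-1 lattice gas. The result covers condensates, one-dimensional liquids, and Mott insulators alike, as well as junctions between different phases. At low momentum, the density and the spin stiffness of the two bulks determine both transmission and refraction.

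\end{document}
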